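\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Real algebraic curves and the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mikhalkin's theorem that the Newton polygon determines the topological type of a curve in cyclically maximal position in a real toric surface. By the argument principle, every nonzero real combination of $\log x$ and $\log y$ is injective on one half of the complex curve. This gives a single inequality, from which the arrangement of the real curve can be read off.
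\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Maximal position in the plane}
Let $\bar A\subset\C P^2$ be a nonsingular real curve of degree $d$. Its real part $\R\bar A$ has at most $\frac{(d-1)(d-2)}2+1$ components \cite{Ha}, and it is an \emph{M-curve} when this bound is attained. Take real lines $l_1,\dots,l_n$, no three of them concurrent.

\begin{definition}[\cite{M}]
An M-curve is in \emph{maximal position} with respect to $l_1,\dots,l_n$ if one of its components contains disjoint arcs $c_1,\dots,c_n$ such that $c_j$ meets $l_j$ in $d$ points.
\end{definition}

Harnack's curves \cite{Ha} are examples with $n=3$ in every degree. The three theorems of this section are due to Mikhalkin \cite{M}; our contribution is their proof.

\begin{theorem}\label{t1}
For a curve of degree $d$ in maximal position with respect to three lines, the topological type of $(\R P^2;\R\bar A,l_1\cup l_2\cup l_3)$ is determined by $d$. It is therefore the type of Harnack's curve.
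\end{theorem}

\begin{theorem}\label{t2}
No curve of degree $d\ge3$ is in maximal position with respect to more than three lines.
\end{theorem}

\subsection{Maximal position in toric surfaces}
Let $A\subset(\C-0)^2$ be the zero set of a real polynomial whose Newton polygon $\Delta$ has nonempty interior. Number the sides of $\Delta$ counterclockwise and write the $j$th side vector as $d_je_j$, with $d_j>0$ and $e_j\in\Z^2$ primitive. The toric surface $T$ of $\Delta$ is the union of $(\C-0)^2$ and the \emph{axes} $l_1,\dots,l_n$, one for each side. Consecutive axes meet at the \emph{corners}, one for each vertex. The closure $\bar A\subset T$ avoids the corners and meets $l_j$ in $d_j$ points, counted with multiplicity.

We assume that $\bar A$ is nonsingular. It is then connected, and its genus $g$ is the number of interior lattice points of $\Delta$ \cite{Kh}. We write $\R A$, $\R\bar A$, $\R T$ for the real parts. Here $\R\bar A$ is an M-curve when it has $g+1$ components.

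\begin{definition}[\cite{M}]
An M-curve $\R\bar A$ is in \emph{cyclically maximal position} if one of its components contains disjoint arcs $c_1,\dots,c_n$, in this cyclic order, such that $c_j$ meets $l_j$ in $d_j$ points.
\end{definition}

\begin{theorem}\label{t3}
For a curve in cyclically maximal position, the topological type of $(\R T;\R\bar A,l_1\cup\dots\cup l_n)$ is determined by $\Delta$.
\end{theorem}

The type is described explicitly by Lemmas \ref{labels}, \ref{order} and \ref{caps}. The proof uses two maps defined on one half of $A$,
\[
\mu=(\log|x|,\log|y|),\qquad \nu=\tfrac1\pi(-\arg y,\arg x).
\]
One winding number shows that $\nu$ matches the components of $\R A$ with the lattice points of $\Delta$. This gives their quadrants and already implies Theorem~\ref{t2}. A second winding number, along the same contour, shows that
\[
\la\mu(P)-\mu(Q),\,\nu(P)-\nu(Q)\ra\ge0 .
\]
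So in logarithmic coordinates any two components lie on opposite sides of a straight line, and this fixes their mutual position.

\begin{remark}
The proof in \cite{M} finds the critical locus of $\mu$ from the degree of the logarithmic Gauss map. It then determines the amoeba $\mu(A)$ by studying the folds of $\mu$ and the index map of \cite{FPT}, and recovers the quadrants from linking numbers. Brugall\'e \cite{Br} gave a second proof. He counts the ramification points of three projections, analyzes the arrangement of their dessins d'enfants, and applies Rokhlin's complex orientation formula and Fiedler's rule. He passes from the plane to other toric surfaces by patchworking. The proof below needs none of these steps and treats all polygons at once. Unlike Brugall\'e's, it does not address pseudoholomorphic curves.
\end{remark}

\begin{remark}
Several ingredients have precedents. The values of $\nu$ on $\R A$ form the index diagram of \cite{M2}, and the count in Lemma~\ref{labels} is close to Brugall\'e's count of crossings of dessins. The argument map of these curves is studied in \cite{MO} and \cite{Pa}, building on \cite{M}. Krichever \cite[\S4]{Kr} treats the injectivity of $\mu$ and $\nu$ on a half of the curve, starting from a count of zeros of differentials; see also \cite{BBS}. In that theory $\nu$ is the gradient of the Ronkin function at $\mu$, and the inequality above expresses the convexity of this function. Here we prove the inequality first, and directly.

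The method comes from classical function theory. Lemma~\ref{univalent} is the usual univalence argument for slit mappings \cite[Ch.~6]{Ah}. Testing all real linear combinations against a convex boundary is Kneser's idea \cite{Kn}. For harmonic maps of a disk onto a convex domain, analogues of Lemmas \ref{univalent} and \ref{monotone} are due to Clunie and Sheil-Small \cite{CS}.
\end{remark}

\section{Arguments on one half of the curve}

From here to the end of Section~\ref{main}, the curve $\R\bar A$ is in cyclically maximal position.

\subsection{Toric coordinates}
Write $z^m=x^{m_1}y^{m_2}$ for $m\in\Z^2$. We use two standard facts about $T$; see \cite{Fu}.

\begin{itemize}
\item[(T1)] The monomial $z^m$ has order $\det(e_j,m)$ along $l_j$. The monomial $z^{e_j}$ identifies $l_j$, with its two corners removed, with $\C-0$. Its sign distinguishes the two real \emph{half-axes} of $l_j$.
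\item[(T2)] The closure in $\R T$ of each quadrant of $(\R-0)^2$ is homeomorphic to $\Delta$, with half-axes as sides and corners as vertices. Identify the open quadrant with $\R^2$ by $\mu$. If $\la\xi,\cdot\ra$ attains its maximum on $\Delta$ only at the vertex $u$, then every ray with direction $\xi$ converges to the corner $u$. (Along such a ray $z^u$ dominates all other monomials of $\Delta$.)
\end{itemize}

\subsection{The map $\nu$}\label{nu}
Let $O$ be the component of $\R\bar A$ that contains the $c_j$. The $d_j$ points of $c_j\cap l_j$ exhaust the intersection number of $\bar A$ and $l_j$. Hence $\bar A$ meets the axes only at these points, and transversally. We call them \emph{punctures}. The components of $\R A$ are the \emph{arcs} into which the punctures divide $O$, and $g$ closed curves, the \emph{ovals}.

The $g+1$ circles of $\R\bar A$ disconnect $\bar A$. The quotient of $\bar A-\R\bar A$ by conjugation is connected, so there are exactly two pieces, and they are conjugate. Each has Euler characteristic $1-g$ and $g+1$ boundary circles, so it is a disk with $g$ holes. Let $S$ be the open piece whose boundary orientation runs through $c_1,\dots,c_n$ in this order.

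The ovals generate $H_1(S\cup\R A)$, and on each oval $x$ and $y$ are real and of constant sign. So $\log x$ and $\log y$ have continuous branches on $S\cup\R A$, and we obtain a map
\[
\nu=\tfrac1\pi(-\arg y,\arg x):\ S\cup\R A\to\R^2 .
\]
A point has real coordinates exactly when both arguments are multiples of $\pi$. Thus
\begin{equation}\label{real}
\nu^{-1}(\Z^2)=\R A .
\end{equation}
In particular, $\nu$ is constant on each component of $\R A$. We call its value the \emph{label} of the component.

Near a puncture on $l_j$ choose a coordinate $t$ on $\bar A$ that vanishes at the puncture, is real on $O$, and has $\im t>0$ on $S$. Let $e_j=(\alpha,\beta)$. By (T1) and transversality,
\begin{equation}\label{local}
x=t^{-\beta}\varphi(t),\qquad y=t^{\alpha}\psi(t),
\end{equation}
where $\varphi$ and $\psi$ are holomorphic, nonvanishing, and real for real $t$. Let $v$ be the label of the arc that precedes the puncture. On the semicircle $t=\eps e^{i\pi(1-s)}$, $0\le s\le1$, we get
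\begin{equation}\label{jump}
\nu=v+se_j+r(s),\qquad r(0)=r(1)=0,\qquad |r|+|r'|\le\mathrm{const}\cdot\eps .
\end{equation}
So the next arc has label $v+e_j$. As we go around $O$, the label makes $d_1$ steps $e_1$, then $d_2$ steps $e_2$, and so on.

We may translate $\nu$ by any lattice vector, by changing the branches and the signs of $x$ and $y$. These sign changes are homeomorphisms of $\R T$ that preserve each axis. We may therefore assume that \emph{the labels of the successive arcs are the successive lattice points of $\partial\Delta$}.

Let $S_\eps$ be the compact surface obtained from $S\cup\R A$ by removing the half-disks $|t|<\eps$ at all punctures. Its boundary consists of the ovals and one more loop $\Gamma_\eps$, made of semicircles and pieces of arcs. By \eqref{jump}, as $\eps\to0$ the loop $\nu(\Gamma_\eps)$ converges uniformly to $\partial\Delta$, traversed once.

\begin{lemma}\label{labels}
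The labels give a bijection between the components of $\R A$ and $\Delta\cap\Z^2$. The component $C_v$ with label $v=(v_1,v_2)$ is an arc if $v\in\partial\Delta$ and an oval otherwise. It lies in the quadrant $(-1)^{v_2}x>0$, $(-1)^{v_1}y>0$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ omits an interior lattice point $v$. Then the total winding number of $\nu(\partial S_\eps)$ about $v$ is zero. But each oval is mapped to a point, and $\nu(\Gamma_\eps)$ winds once about $v$ for small $\eps$. This contradiction shows that $v$ is a value of $\nu$. By \eqref{real} it is a label, necessarily that of an oval. There are $g$ interior lattice points and $g$ ovals, so they correspond bijectively. The quadrant is given by the definition of $\nu$.
\end{proof}

\section{Univalence of logarithms}

\begin{lemma}\label{univalent}
For every real pair $(a,b)\ne(0,0)$, the function $F=a\log x+b\log y$ is injective on $S$.
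\end{lemma}

\begin{proof}
We have $\im F=\lambda\circ\nu$, where $\lambda(u)=\pi(au_2-bu_1)$ is a nonzero linear function. So the holomorphic function $F$ is not constant, and hence it is open. If it takes some value at two points of $S$, it does the same for all nearby values. It is thus enough to show that $F=\zeta$ has at most one solution when $c=\im\zeta$ lies outside the finite set $\lambda(\Delta\cap\Z^2)$.

For small $\eps$, let us find the points of $\partial S_\eps$ at which $\im F=c$. By Lemma~\ref{labels} there are none on $\R A$. On the semicircle from $C_v$ to $C_{v+e_j}$ we use \eqref{jump}.
\begin{itemize}
\item If $\lambda(e_j)=0$, then $\im F$ stays close to $\lambda(v)$ and does not take the value $c$.
\item If $\lambda(e_j)\ne0$, then $\im F$ moves strictly monotonically from $\lambda(v)$ to $\lambda(v+e_j)$. Also $F\ne\zeta$ on this semicircle, because by \eqref{local} $\re F$ differs from $-\frac1\pi\lambda(e_j)\log\eps$ by a bounded amount.
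\end{itemize}
So the points in question lie on $\Gamma_\eps$, and they correspond to the points where the line $\lambda=c$ crosses $\partial\Delta$. Since $\Delta$ is convex, there are at most two of them.

A loop with winding number $k$ about $\zeta$ meets the horizontal line through $\zeta$ at least $2|k|$ times. Hence the image of each oval under $F$ has winding number $0$ about $\zeta$, and $F(\Gamma_\eps)$ has winding number at most $1$. By the argument principle, $F=\zeta$ has at most one solution in $S_\eps$. Now let $\eps\to0$.
\end{proof}

\begin{lemma}\label{monotone}
If $P\in C_v$ and $Q\in C_w$, then
\begin{equation}\label{ineq}
\la\mu(P)-\mu(Q),\,v-w\ra\ge0,\qquad\text{that is,}\qquad |z^{v-w}(P)|\ge|z^{v-w}(Q)| .
\end{equation}
\end{lemma}

\begin{proof}
For $P,Q\in S\cup\R A$ put $X=\log x(P)-\log x(Q)$, $Y=\log y(P)-\log y(Q)$, and
\[
B(P,Q)=\la\mu(P)-\mu(Q),\,\nu(P)-\nu(Q)\ra=\tfrac1\pi\im(X\overline Y).
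\]
This vanishes exactly when $aX+bY=0$ for some real $(a,b)\ne(0,0)$. By Lemma~\ref{univalent}, that never happens for distinct $P,Q\in S$. The ordered pairs of distinct points of a connected surface form a connected space, so $B$ has constant sign on them. By continuity, either $B\ge0$ everywhere or $B\le0$ everywhere.

To find the sign, let $P$ tend to a puncture on $l_1$ along an arc $C_u$, so that $u$ lies on the first side of $\Delta$. Fix $Q\in C_{u'}$, where $u'$ is a vertex not on that side. By (T1), $z^{u-u'}$ has a pole along $l_1$. Hence
$B(P,Q)=\log|z^{u-u'}(P)|-\log|z^{u-u'}(Q)|\to+\infty$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorems \ref{t1} and \ref{t3}}\label{main}
We first locate the ends of the arcs.

\begin{lemma}\label{order}
Let $u$ be the initial vertex of the $j$th side. For $1\le k\le d_j$, let $P_k\in l_j$ be the puncture between $C_{u+(k-1)e_j}$ and $C_{u+ke_j}$. The numbers $z^{e_j}(P_k)$ all have sign $(-1)^{\det(e_j,u)}$, and their absolute values increase strictly with $k$.
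\end{lemma}

\begin{proof}
By Lemma~\ref{labels}, the sign of $z^{e_j}$ on $C_v$ is $(-1)^{\det(e_j,v)}$. This is the same for all $v$ on the side. For $k<d_j$, apply \eqref{ineq} with $P\in C_{u+ke_j}$ tending to $P_{k+1}$ and $Q\in C_{u+(k-1)e_j}$ tending to $P_k$. We get $|z^{e_j}(P_{k+1})|\ge|z^{e_j}(P_k)|$. Equality is impossible for distinct points of one half-axis.
\end{proof}

The closure of $C_v$ divides its closed quadrant into two parts. We single out one of them, the \emph{cap} of $C_v$.
\begin{itemize}
\item If $v$ is interior to $\Delta$, the cap is the inside of the oval.
\item If $v$ is interior to a side, both ends of $C_v$ lie on one half-axis. The cap is the part that contains no corner.
\item If $v$ is a vertex, the ends lie on the two half-axes adjacent to the corner $v$. The cap is the part that contains this corner.
\end{itemize}
In every case, each corner $u\ne v$ lies outside the cap of $C_v$.

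\begin{lemma}\label{caps}
The closed caps of the components in any one quadrant are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $C_v$ and $C_w$ be distinct components in the same quadrant, which we identify with $\R^2$ by $\mu$. Their closures are disjoint, since arcs with a common end have labels that differ by a primitive vector and so lie in different quadrants.

Choose $\xi\in\R^2$, orthogonal to no side of $\Delta$, with $\la\xi,w-v\ra>0$. Draw the ray with direction $\xi$ from a point $Q\in C_w$. The function $\la\cdot,w-v\ra$ increases strictly along this ray. By \eqref{ineq}, its values on $C_v$ do not exceed its value at $Q$. So the ray misses $C_v$. By (T2) the ray converges to the corner $u$ that maximizes $\la\xi,\cdot\ra$ on $\Delta$, and $u\ne v$ because $\la\xi,u\ra\ge\la\xi,w\ra>\la\xi,v\ra$. Thus $C_w$ lies outside the cap of $C_v$.

By symmetry, $C_v$ lies outside the cap of $C_w$. The closed cap of $C_w$ is then a connected set that misses the closure of $C_v$ and contains $C_w$. So it lies entirely outside the closed cap of $C_v$.
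\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Take two curves with polygon $\Delta$, normalized as in Section~\ref{nu}, with components $C_v$ and $C'_v$. By Lemma~\ref{order}, there is a homeomorphism $h$ of the union of the real axes that fixes the corners, preserves each half-axis, and takes the ends of each arc $C_v$ to the ends of $C'_v$.

Consider one closed quadrant. By Lemma~\ref{labels} it contains $C_v$ if and only if it contains $C'_v$. By Lemma~\ref{caps}, the arcs of either curve cut it into their caps, which contain no other component, and one remaining disk. In that disk the ovals bound disjoint disks, and their number is the same for both curves. Extend $h$ first over the arcs, and then, by the Schoenflies theorem, over their caps and over the remaining disk so that ovals go to ovals.

The four extensions agree on the axes. Together they form a homeomorphism of $\R T$ that preserves each axis and takes one curve to the other.
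\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take the three lines as coordinate lines. By B\'ezout's theorem $\bar A\cap l_j\subset c_j$. Since the $c_j$ are disjoint, $\bar A$ avoids the three corners. So $\Delta$ is the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$, and $T=\C P^2$. Three disjoint arcs on a circle are in the required cyclic order for one of its two orientations. Hence Theorem~\ref{t3} applies.
\end{proof}

\begin{remark}
Sorting the interior lattice points of this triangle by parity gives the familiar numbers for Harnack's curve. For $d=2k$ or $d=2k+1$, three quadrants contain $k(k-1)/2$ ovals each. The fourth contains $(k-1)(k-2)/2$ ovals if $d=2k$, and $k(k+1)/2$ if $d=2k+1$.
\end{remark}

\subsection{Proof of Theorem \ref{t2}}
It suffices to exclude four lines. Suppose that the curve is in maximal position with respect to the lines $l_i=\{L_i=0\}$, $1\le i\le4$, where the $L_i$ are real linear forms. Choose a half $S$ of $\bar A$. Number the lines so that $c_1,\dots,c_4$ follow one another along their component $O$, oriented as part of $\partial S$.

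Fix a point of $O$ between $c_4$ and $c_1$, and choose the signs of the $L_i$ so that all their ratios are positive there. For $i<j$, let $\theta_{ij}$ be the branch of $\frac1\pi\arg(L_j/L_i)$ that vanishes at this point. As in Section~\ref{nu}, it is defined on the closure of $S$ with the points on the four lines removed. Clearly $\theta_{13}=\theta_{12}+\theta_{23}$.

For $i<j<k$, the curve is in maximal position with respect to $l_i,l_j,l_k$. In the coordinates $x=L_k/L_j$, $y=L_i/L_j$, these lines correspond to the sides of the triangle $\Delta$ in counterclockwise order, starting from $(0,0)$. The normalized map $\nu$ is then $(\theta_{ij},\theta_{jk})$. By Lemma~\ref{labels}, its values on the components of $\R\bar A$ other than $O$ are exactly the pairs of positive integers with sum less than $d$.

The triple $(1,2,3)$ now shows that $\theta_{13}=\theta_{12}+\theta_{23}\ge2$ on every such component. Since $d\ge3$, the triple $(1,3,4)$ gives such a component with $(\theta_{13},\theta_{34})=(1,1)$. This is a contradiction. \qed

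\end{document}
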